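\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\N{\mathcal N}
\newcommand\RR{\mathcal R}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\vt{\vartheta}
\newcommand\jp[1]{\langle#1\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Optimal dispersive estimates for hyperbolic equations with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time decay of $L^p-L^q$ norms of propagators is studied for hyperbolic equations with constant coefficients and general lower order terms. Only stability is assumed, so the characteristic roots may be complex, may intersect in any way, and may approach the real axis at infinity. The exact order of the $L^1-L^\infty$ norm is found in every dimension. Unless the decay is faster than all powers, it is a rational power of $t$ times an integer power of $\log t$, given by a formula in which the roots do not appear. The same formula gives the optimal exponent for all $1\le p\le2$ in dimensions one and two. Explicit upper and lower bounds are proved in the remaining cases.
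\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the best possible rate in dispersive estimates for hyperbolic equations of higher order. Such equations arise as dispersion relations of large systems, and their decay rates are the starting point for Strichartz estimates and semilinear problems. As a rule the characteristic roots cannot be computed and need not be smooth. We therefore look for a description of the rate which does not rely on their regularity.

Consider the Cauchy problem
\begin{equation}\label{cp}
L(D_t,D_x)u=0\quad(t>0,\ x\in\R^n),\qquad D_t^lu(0,x)=f_l(x)\quad(0\le l<m),
\end{equation}
where $D=-i\partial$ and $L(\tau,\xi)=\prod_{k=1}^m(\tau-\tau_k(\xi))$ is a polynomial of total degree $m$ with complex coefficients. Our only standing assumption is the stability condition
\begin{equation}\label{stable}
\Im\tau_k(\xi)\ge0\qquad(\xi\in\R^n,\ k=1,\dots,m).
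\end{equation}
It implies that $L$ is hyperbolic. Strict hyperbolicity is not required.

Let $A(\xi)$ be the companion matrix of $L(\cdot,\xi)$. The propagator $U(t)=e^{itA(D)}$ maps the Cauchy data to $(u,D_tu,\dots,D_t^{m-1}u)(t)$. Throughout,
\[
1\le p\le2,\qquad \frac1p+\frac1q=1,\qquad \vt=\frac2q,\qquad\text{so that}\quad 1-\vt=\frac1p-\frac1q .
\]
We study
\[
\N_{p,N}(t)=\|U(t)\|_{W^N_p\to L^q},\qquad\text{where }\|f\|_{W^N_p}=\|\jp D^Nf\|_{L^p}.
\]
Since $D_x^\alpha D_t^rU(t)=U(t)A(D)^rD_x^\alpha$, a bound $\N_{p,N}(t)\le CK(t)$ gives
\begin{equation}\label{disp}
\|D_x^\alpha D_t^ru(t,\cdot)\|_{L^q}\le C_{\alpha,r}K(t)\sum_{l=0}^{m-1}\|f_l\|_{W_p^{N_p-l}}
\end{equation}
for all $\alpha$ and $r$, with some $N_p=N_p(\alpha,r)$. The converse is clear. Our aim is to find the smallest admissible $K$.

The results are stated in Section \ref{s:main}. Sections \ref{s:roots} and \ref{s:tame} contain the facts about polynomials and about parameter integrals that we need. Section \ref{s:decay} proves the estimates valid in all dimensions, and Section \ref{s:two} treats $n=2$. Examples and the case that remains open are discussed in Section \ref{s:ex}.

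We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. As usual $\jp\xi=(1+|\xi|^2)^{1/2}$. The letter $\ell$ always denotes a real affine function of $\xi$.

\subsection{Background}

For homogeneous strictly hyperbolic operators, Sugimoto \cite{Su94,Su96} bounded the decay rate by orders of contact of the level sets of the roots. In \cite{Su98} he showed that finer geometry enters when $1<p<2$. Sharp exponents for several classes of surfaces in $\R^3$ were later found in \cite{II,AI}.

General lower order terms were treated by Ruzhansky and Smith \cite{RS}. Their main theorem \cite[Theorem 2.18]{RS} gives \eqref{disp} for strictly hyperbolic $L$, with $K$ read from a table of sufficient conditions on the roots. Some rows of the table need additional regularity. Multiple roots lying on the real axis are covered in a shrinking region, or under further symbolic assumptions. Roots tending to the real axis at infinity are left out. Also, the table does not say whether its rate is the best one for a given operator. Later work gives more precise results for particular classes: dissipative systems on the line \cite{MN}, equations with one or two dissipative homogeneous lower order terms \cite{DA}, and wave-type equations with convex geometry \cite{DEL}.

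Our method draws on two earlier ideas. The first is the use of the variation of the resolvent in the proof of the Kreiss matrix theorem, due to LeVeque and Trefethen \cite{LT} and Spijker \cite{Sp}. The second is the observation of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ} that o-minimality bounds the number of changes of monotonicity of a parameter integral, and thereby controls oscillatory integrals. Integrals of $1/L$ over hyperplanes are classical in the theory of lacunas \cite{ABG}. So are expansions in powers and logarithms for integrals with a real phase; see \cite{CCMRS} for a general form. Our lower bounds use Knapp's example, and Section \ref{s:two} follows Tomas in decomposing a kernel before interpolating; see \cite{St} for both.

\section{Main results}\label{s:main}

In Sections \ref{s:opt} and \ref{s:geo} we assume that some root is real at some point. The other case is covered in Section \ref{s:ind}.

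\subsection{The optimal decay rate}\label{s:opt}

Fix a semialgebraic function $\chi\in C^{n+1}(\R^n)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\la>1$ put $\chi_\la(\xi)=\chi(\xi/\la)$. For an invertible affine map $\theta$ of $\R^n$ put $\chi_\theta=\chi\circ\theta^{-1}$ and $|\theta|=|\det\theta|$. Thus $\chi_\theta$ is a cut-off to an arbitrary ellipsoid. Define
\begin{equation}\label{R}
\RR_{p,\la}(t)=\sup_{\theta,\,\ell}\ |\theta|^{-\vt}
\Big|\int_{\R^n}\big(i+t(A(\xi)-\ell(\xi))\big)^{-n-1}\chi_\theta(\xi)\chi_\la(\xi)\,d\xi\Big| .
\end{equation}
Apart from the cut-offs, the integrand is a rational function built from the coefficients of $L$.

\begin{thm}\label{main}
Assume \eqref{stable}, and let some root be real at some point. For each $p\in[1,2]$ there is a function
\[
\rho_p(t)=t^{-\kappa_p}(\log t)^{d_p},\qquad d_p\in\{0,1,2,\dots\},
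\]
such that the following hold for all sufficiently large fixed $\la$ and $N$, and all $t\ge2$.
\begin{itemize}
\item[\rm I.] We have $\RR_{p,\la}(t)\asymp\rho_p(t)$ and $\N_{p,N}(t)\gtrsim\rho_p(t)$. The exponent $\kappa_p$ is the minimum of finitely many affine functions of $1/p$ with rational coefficients.
\item[\rm II.] We have $\N_{p,N}(t)\lesssim K(t)$ in the following cases.
\end{itemize}
\begin{center}\upshape
\begin{tabular}{|c|c|c|}\hline
Dimension & Range of $p$ & $K(t)$\\ \hline\hline
any $n$ & $p=1$ or $p=2$ & $\rho_p(t)$\\ \hline
$n=1$ & $1\le p\le2$ & $\rho_p(t)$\\ \hline
$n=2$ & $1<p<2$ & $\rho_p(t)(\log t)^5$\\ \hline
\end{tabular}
\end{center}
\end{thm}

In particular, in every dimension
\[
\|U(t)\|_{W_1^N\to L^\infty}\asymp t^{-\kappa_1}(\log t)^{d_1},\qquad \kappa_1\in\mathbb Q .
\]
Since $\la$ is fixed, this rate is determined by a bounded set of frequencies, whatever the roots do at infinity. Section \ref{s:ex} shows that logarithms do occur, and that $\kappa_p$ can be larger than the exponent obtained by interpolating between $p=1$ and $p=2$.

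For $n\ge3$ and $1<p<2$ we do not prove that $\kappa_p$ is the optimal exponent. Upper bounds in this range follow from interpolation and from the next theorem.

\subsection{Rates in terms of the roots}\label{s:geo}

Let $\nu$ be the largest multiplicity of a real root of $L(\cdot,\xi^0)$, over all $\xi^0\in\R^n$. Suppose that $\ell(\xi^0)$ is a root of multiplicity $\nu$. Let $\gamma(\xi^0,\ell)$ be the supremum of those $s$ for which the $\nu$ roots near $\ell(\xi^0)$ all satisfy
\[
\tau_k(\xi)-\ell(\xi)=O(|\xi-\xi^0|^s)\qquad(\xi\to\xi^0).
\]
Let $\gamma$ be the supremum of the numbers $\gamma(\xi^0,\ell)$. It is an analogue, for complex and multiple roots, of the index $\gamma_0$ of \cite{Su96,RS}.

\begin{thm}\label{explicit}
If $(\tau-\ell(\xi))^\nu$ divides $L$ for some $\ell$, then $\gamma=\infty$. Otherwise $\gamma$ is a positive integer, and $\gamma\le m/\nu$ if $L$ has no factor $\tau-\ell(\xi)$. For all $n$ and $p$, large $N$, and $t\ge2$,
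\begin{equation}\label{twosided}
t^{\nu-1-\frac n\gamma(\frac1p-\frac1q)}\lesssim\rho_p(t)\lesssim\N_{p,N}(t)\lesssim t^{\nu-1-\frac1\gamma(\frac1p-\frac1q)} .
\end{equation}
\end{thm}

The two ends of \eqref{twosided} agree if $n=1$ or $p=2$. If the real roots are simple and $L$ has no factor $\tau-\ell(\xi)$, the decay is at least $t^{-\frac1m(\frac1p-\frac1q)}$.

For simple real roots, \eqref{R} often reduces to a volume.

\begin{thm}\label{volume}
Let $\nu=1$ and $\kappa_p<1$. The second condition follows from the first if $n\le2$ and $p>1$. Then, for large $\la$ and $t\ge2$,
\[
\rho_p(t)\asymp V_\la(t):=\sup_{\Omega,\,\ell}\frac{\meas\{\xi\in\Omega:\ |\xi|\le\la,\ \min_k|\tau_k(\xi)-\ell(\xi)|\le1/t\}}{(\meas\Omega)^{2/q}},
\]
where $\Omega$ runs over all ellipsoids.
\end{thm}

\subsection{Individual terms and Sobolev orders}\label{s:ind}

A particular derivative or microlocal part of the solution may decay faster than $U(t)$, and rougher data may give slower decay. These rates have the same form.

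\begin{thm}\label{amp}
Assume \eqref{stable}. Let $a(\xi),b(\xi)$ be semialgebraic matrix functions bounded by a power of $1+\jp\xi$, and put $\N(t)=\|a(D)U(t)b(D)\|_{L^1\to L^\infty}$. Suppose that $\N(t)\lesssim t^C+t^{-C}$ for $t>0$. Then either $\N(t)$ decays faster than every power of $t$, or there are $\kappa\in\mathbb Q$, an integer $d\ge0$ and $H>0$ such that
\[
\sup_{t\le t'\le t+H}\N(t')\asymp t^{-\kappa}(\log t)^d\qquad(t\ge2).
\]
\end{thm}

The supremum is needed because of solutions such as $f_0(x)\cos t$. The theorem applies to the map $f_l\mapsto D_x^\alpha D_t^ru(t)$ on $W_1^N$, for every rational $N$ at which the assumed polynomial bound holds. It also applies to each frequency zone of \cite{RS}, with semialgebraic cut-offs and spectral projections as amplitudes.

If no root is real, then $\Im\tau_k\gtrsim\jp\xi^{-C}$ by the {\L}ojasiewicz inequality, and any power of decay is obtained with enough derivatives. When a root tends to the real axis at infinity, Theorem \ref{amp} gives the exact rate for a given number of derivatives.

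\subsection{Schematic of method}

\noindent\textbf{Step 1.} The Laplace transform of the kernel along a ray $x=tv$ is an integral of the resolvent of $A(\xi)$ over a hyperplane. Multiplicities cause no difficulty in this representation.

\noindent\textbf{Step 2.} This integral has boundedly many intervals of monotonicity, so the transform can be inverted without loss.

\noindent\textbf{Step 3.} Resolution of singularities shows that its supremum over all parameters is comparable to a power of $t$ times a power of $\log t$.

\noindent\textbf{Step 4.} For $n=2$ we work in the variables $(\xi_1,x_2)$. The kernel and the multiplier are then both one-dimensional integrals, and can be estimated together.

\section{Properties of stable polynomials}\label{s:roots}

\subsection{General properties}

Unitary triangularisation of $A(\xi)$, condition \eqref{stable} and Duhamel's formula give
\begin{equation}\label{poly}
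|\partial_\xi^\alpha e^{itA(\xi)}|\le C_\alpha\big((1+t)\jp\xi\big)^{C_\alpha}\qquad(t\ge0).
\end{equation}
For real $\tau$ we have $|\tau-i/t-\tau_k|\ge\max(1/t,|\tau-\tau_k|)$. Hence
\begin{equation}\label{Llow}
|L(\tau-i/t,\xi)|\gtrsim t^{-j}|\partial_\tau^jL(\tau,\xi)|\qquad(0\le j\le m).
\end{equation}

\begin{lem}\label{gamma}
Let $\ell(\xi^0)$ be a root of multiplicity $\nu$, and write $L(\ell(\xi)+z,\xi)=\sum_jc_j(\xi)z^j$. Then
\begin{equation}\label{gform}
\gamma(\xi^0,\ell)=\min_{1\le j\le\nu}j^{-1}\ord_{\xi^0}c_{\nu-j},
\end{equation}
and this is a positive integer or $\infty$.
\end{lem}

\begin{proof}
Near $(0,\xi^0)$ the polynomial is $\prod_{k\le\nu}(z-z_k)$ times an analytic unit, where $z_k=\tau_k-\ell$. Comparing the coefficients of $1,\dots,z^{\nu-1}$ gives $\max_k|z_k|\asymp\max_j|c_{\nu-j}|^{1/j}$. This proves \eqref{gform}.

Integrality follows by the argument usual for hyperbolic polynomials. Let the minimum $s>0$ be finite. For a generic vector $e$,
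\[
\lim_{r\to0+}r^{-\nu s}\sum_jc_j(\xi^0\pm re)(r^sz)^j=\sum_{j=0}^\nu a_j(\pm1)^{js}z^{\nu-j}=:P_\pm(z).
\]
Here $a_0\ne0$, some other $a_j$ is non-zero, and $a_j=0$ unless $js$ is an integer. By Hurwitz's theorem the roots of $P_\pm$ lie in $\Im z\ge0$. If $s$ were not an integer, then $a_1=0$, so all these roots would be real. But the roots of $P_-$ are those of $P_+$ multiplied by $e^{i\pi s}\notin\R$, and they are not all zero. This is a contradiction.
\end{proof}

Since $\deg c_j\le m$, the assertions about $\gamma$ in Theorem \ref{explicit} follow, and the supremum defining $\gamma$ is attained.

\subsection{Integrals of the resolvent}

The next lemma avoids a logarithmic loss when $\gamma=1$.

\begin{lem}\label{weak}
Let $P$ be a polynomial of degree at most $m$ without real zeros, such that $\meas\{r\in[-2,2]:|P(r)|\le\ep\}\le B\ep$ for all $\ep>0$. If $\phi$ is supported in $[-1,1]$ and $\|\phi\|_{C^1}\le1$, then $|\int\phi/P\,dr|\le C_mB$.
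\end{lem}

\begin{proof}
Let $z_k$ be the zeros and $\delta(r)=\min(1,\min_k|r-z_k|)$. We have $|P(r')|\le2^m|P(r)|$ for $|r'-r|\le\delta(r)/2$. Therefore
\begin{equation}\label{dP}
\delta(r)/|P(r)|\lesssim B\qquad(|r|\le3/2).
\end{equation}
So the integral over $S_j=\{2^{-j-1}<\delta\le2^{-j}\}$ is $O(B)$ for each $j\ge0$.

Let $\ep_j$ be the maximum of $\min(2^j\varrho,2^{-j}/\varrho)$ as $\varrho$ runs over the positive numbers among $1$, $|\Im z_k|$ and $|z_k-z_l|$. Then $\sum_j\ep_j\le C_m$. It suffices to bound the integral over $S_j$ by $CB\ep$ when $\ep=\ep_j$ is small.

In that case $2^{-j}\le\ep$, and $S_j\cap[-1,1]$ lies within $2^{1-j}$ of at most $m$ well separated real points $r_0$. For each of them, $h\ge1$ zeros lie within $2\ep2^{-j}$ of $r_0$, and the others are at distance $\gtrsim2^{-j}/\ep$. Hence $1/P(r)=c(r-r_0)^{-h}(1+O(\ep))$ for $|r-r_0|\asymp2^{-j}$, and the part of the integral near $r_0$ equals
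\[
c\,\phi(r_0)\int_{2^{-j-1}<|u|\le2^{-j}}u^{-h}\,du+O\big(\ep|c|2^{j(h-1)}\big).
\]
Applying \eqref{dP} at $r_0+4\ep2^{-j}$ gives $|c|2^{j(h-1)}\lesssim B\ep^{h-1}$. This suffices if $h\ge2$. If $h=1$, the main term vanishes by symmetry.
\end{proof}

\begin{prop}\label{resolv}
If $\gamma<\infty$, then for fixed $\la$, all $\ell$ and $t\ge1$,
\[
\Big|\int\big(i+t(A-\ell)\big)^{-1}\chi_\la\,d\xi\Big|\lesssim t^{\nu-1-1/\gamma}.
\]
\end{prop}

\begin{proof}
The inverse matrix is $-t^{-1}(Q/L)(\ell(\xi)-i/t,\xi)$, with $Q$ polynomial. The region where $|\ell(\xi)|$ is large contributes $O(t^{-1})$, and we remove it by a smooth cut-off. It remains to show that
\[
\int_\Pi\frac{\phi(\tau,\xi)\,dS}{L(\tau-i/t,\xi)}=O(t^{\nu-1/\gamma})
\]
for hyperplanes $\Pi\subset\R^{1+n}$, where $\phi$ is bounded in $C^1$ and supported in a fixed closed ball. The hyperplanes meeting this ball form a compact set, if we include those parallel to the $\tau$-axis. So we may take $\Pi$ close to some $\Pi_0$, and $\phi$ supported close to some $\zeta_0\in\Pi_0$.

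If $\zeta_0$ is not a $\nu$-fold root, \eqref{Llow} bounds the integral by $Ct^{\nu-1}$. Otherwise there are $1\le j\le\nu$, $1\le h\le j\gamma$ and a direction $e$ parallel to $\Pi_0$ with
\[
\partial_e^h\partial_\tau^{\nu-j}L(\zeta_0)\ne0 .
\]
This follows from \eqref{gform} if $\Pi_0$ is a graph over $\xi$. If it is not, take $j=h=1$ and $e$ along the $\tau$-axis. The inequality persists at nearby points and in nearby directions.

Foliate $\Pi$ by lines in such a direction. By \eqref{Llow}, the inequality $|L(\tau-i/t,\xi)|\le\ep$ near $\zeta_0$ forces $\ep t^\nu\gtrsim1$ and $|\partial_\tau^{\nu-j}L|\lesssim\ep t^{\nu-j}$. By the one-dimensional sublevel set estimate, it holds on each line on a set of measure
\[
\lesssim\min\big(1,(\ep t^{\nu-j})^{1/h}\big)\le(\ep t^\nu)^{1/(j\gamma)}t^{-1/\gamma}\lesssim\ep\,t^{\nu-1/\gamma}.
\]
Now apply Lemma \ref{weak} on each line.
\end{proof}

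\section{Constructible functions}\label{s:tame}

A function is \emph{constructible} if it is a finite sum of products of globally subanalytic functions and logarithms of positive globally subanalytic functions. For complex or matrix functions this refers to each real component. We use the following results.
\begin{itemize}
\item If $f(x,y)$ is constructible and integrable in $y$ for every $x$, then $\int f(x,y)\,dy$ is constructible \cite[Theorem 1.3]{CM}.
\item Constructible functions and real powers are definable in the structure $\R_{\rm an,exp}$, which is o-minimal \cite{DMM}. Below, ``definable'' refers to this structure.
\item In an o-minimal structure, the sets of a definable family split into boundedly many cells, on which a given definable function is $C^2$. Functions of one variable in a definable family have boundedly many intervals of monotonicity, and so have limits at infinity. A definable family of non-empty sets has a definable selection. See \cite{vdD}.
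\end{itemize}

\begin{lem}\label{powerlog}
Let $Y$ be an open semialgebraic set, and let $\la\ge1$ and $\omega>0$ be continuous semialgebraic functions on $Y$. Let $G$ be continuous and constructible on $(1,\infty)\times Y$. There are finitely many rational triples $(a_j,b_j,c_j)$, with $b_j\ge0$, such that the following holds. Suppose that $N,\vt\in\R$, that
\[
g(T)=\sup_Y\la^{-N}\omega^{-\vt}|G(T,\cdot)|
\]
is finite and not identically zero, and that $T^Mg(T)$ is non-decreasing for some $M$. Then, for large $T$,
\[
g(T)\asymp T^{-\kappa}(\log T)^d,\qquad\kappa=\min_j(a_j+b_jN+c_j\vt),
\]
with an integer $d\ge0$. If some $b_j$ vanishes, then for fixed $\vt$ the pair $(\kappa,d)$ is the same for all large $N$.
\end{lem}

\begin{proof}
\emph{Reduction to monomials.} Consider the coordinates, $\la$, $\omega$, and the subanalytic functions from which $G$ is built. Apply the uniformisation and normal crossings theorems \cite[Theorem 0.1, Corollary 4.9]{BM} to the closure of their joint graph in a power of $\R\mathbb P^1$. We obtain a compact analytic manifold of dimension $r=1+\dim Y$, and a map from a dense open part of it onto a dense part of $(1,\infty)\times Y$. Near every point of the manifold, in suitable coordinates $x$, each of our functions is either zero or a Laurent monomial times an analytic unit.

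On an orthant of such a chart put $w_i=-\log|x_i|$. Then $T\asymp e^{\alpha\cdot w}$, $\la\asymp e^{\alpha'\cdot w}$ and $\omega\asymp e^{\alpha''\cdot w}$, with integer vectors $\alpha\ge0$, $\alpha'\ge0$ and $\alpha''$. Also
\[
G=\sum_{\beta\ge0}e^{-(\beta_0+\beta)\cdot w}P_\beta(w),
\]
where $\beta_0$ is an integer vector, $\beta$ runs over multi-indices, and the $P_\beta$ are polynomials of bounded degree with coefficients $O(C^{|\beta|})$.

\emph{Finitely many terms suffice.} Write $\widetilde P=\sum_\iota|\partial^\iota P|$. By Hilbert's basis theorem, applied to the module generated by the $x^\beta P_\beta$, there is $b$ such that each $P_\beta$ is a linear combination of those $P_{\beta'}$ with $\beta'\le\beta$ and $|\beta'|\le b$. Only finitely many spanning sets occur, so the coefficients can be taken $O(C^{|\beta|})$. Put
\[
Z(w)=\sum_{|\beta|\le b}e^{-(\beta_0+\beta)\cdot w}\widetilde P_\beta(w).
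\]
If all $w_i\ge w_*$ and $w_*$ is large, the terms of $G$ with $|\beta|>b$ add up to $O(e^{-w_*}Z(w))$. The sum of the other terms at $w+u$, as a function of $u\in[0,1]^r$, lies in a fixed finite-dimensional space of exponential polynomials. Its coefficients have size $\asymp Z(w)$. By the equivalence of norms,
\[
\sup_{w+[0,1]^r}|G|\asymp Z(w)\qquad(w_i\ge w_*).
\]
Finitely many of these smaller charts cover the manifold.

\emph{The size of one term.} Put $\zeta=\beta_0+\beta+N\alpha'+\vt\alpha''$. By continuity and the monotonicity assumption, it remains to find the order of
\[
\sup\{e^{-\zeta\cdot w}\widetilde P_\beta(w):\ w_i\ge w_*,\ |\alpha\cdot w-\log T|\le C\}
\]
for finitely many terms with $\alpha\ne0$ and $P_\beta\ne0$, and to take the largest. If $\alpha_i=0$, the finiteness of $g$ shows that either $\zeta_i>0$ or the term does not depend on $w_i$. Let $\kappa=\min_{\alpha_i>0}\zeta_i/\alpha_i$, let $I$ be the set of indices attaining this minimum, and let $d$ be the degree of $P_\beta$ in the variables $w_i$, $i\in I$.

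We have $e^{-\zeta\cdot w}\asymp T^{-\kappa}e^{-(\zeta-\kappa\alpha)\cdot w}$, and the last factor decays exponentially in every relevant variable outside $I$. So the supremum is $O(T^{-\kappa}(\log T)^d)$. This order is attained when the variables outside $I$ are bounded and $(w_i)_{i\in I}$ moves along a generic ray. Finally, as $N\to\infty$, either $\kappa\to\infty$ or $\kappa$ and $I$ become constant.
\end{proof}

\section{Decay of solutions to the Cauchy problem}\label{s:decay}

\subsection{Representation of the kernel}

Let $a,b$ be as in Theorem \ref{amp}. For $w=(\la,\theta)$ and an integer $M\ge1$ put
\begin{align*}
K_w(t,x)&=\int e^{ix\cdot\xi}\,a\,e^{itA}\,b\,\chi_\theta\chi_\la\,d\xi,\\
\Phi_M(T,\mu,v,w)&=\int a\,\big(i-\mu+T(v\cdot\xi+A)\big)^{-M}b\,\chi_\theta\chi_\la\,d\xi ,
\end{align*}
where $T>0$, $\mu\in\R$ and $v\in\R^n$. The function $\Phi_M$ is continuous and constructible. With $c_M=(-i)^M/(M-1)!$ we have
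\begin{equation}\label{laplace}
\Phi_M=c_M\int_0^\infty\si^{M-1}e^{-\si}e^{-i\si\mu}K_w(T\si,T\si v)\,d\si,\qquad\partial_\mu\Phi_M=M\Phi_{M+1}.
\end{equation}

\begin{lem}\label{taub}
Uniformly in $T$, $v$, $w$ and $\si>0$,
\[
\si^Me^{-\si}|K_w(T\si,T\si v)|\lesssim\int_\R|\Phi_{M+1}|\,d\mu\lesssim\sup_\mu|\Phi_M| .
\]
Moreover, $T^M\sup_\mu|\Phi_M|$ is non-decreasing in $T$.
\end{lem}

\begin{proof}
Each real component of $\mu\mapsto\Phi_M$ has boundedly many intervals of monotonicity, so its variation is at most a constant times its supremum. This is the second inequality. The first is Fourier inversion in \eqref{laplace}. Finally, $\mu\mapsto T^M\Phi_M(T,T\mu,v,w)$ is the Fourier transform of $c_Mt^{M-1}e^{-t/T}K_w(t,tv)\mathbf 1_{t>0}$. Decreasing $T$ convolves it with a Poisson kernel.
\end{proof}

\subsection{The exact order: Theorem \ref{amp}}

Fix $N$ and $\vt$, let $\varpi=\la^{-N}|\theta|^{-\vt}$, and put
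\[
h(t)=\sup_{x,w}\varpi|K_w(t,x)|,\qquad g(T)=\sup_{\mu,v,w}\varpi|\Phi_M(T,\mu,v,w)| .
\]

\begin{prop}\label{exact}
Let $0\le\delta<M$. Suppose that $h(t)\lesssim t^{-\delta}+t^C$ for $t>0$, and that $h(t)$ is not $O(t^{-\delta})$ at infinity. Then there are $H>0$ and $\rho(t)=t^{-\kappa}(\log t)^d$, with $\kappa,d$ as in Lemma \ref{powerlog}, such that
\[
g(t)\asymp\rho(t)\asymp\sup_{t\le t'\le t+H}h(t')\qquad(t\ge2).
\]
\end{prop}

\begin{proof}
By \eqref{laplace} $g$ is finite, and $h\lesssim g$ by Lemma \ref{taub}. That lemma also shows that $g>0$. Lemma \ref{powerlog} gives $g\asymp\rho$. Thus $\kappa\le\delta$, and
\begin{equation}\label{dil}
h(T\si)\lesssim(\si^{-\delta}+\si^C)\rho(T)\qquad(T\ge2,\ \si>0).
\end{equation}
It remains to bound $h$ from below. It is enough to do so for large $t$, since $H$ can then be increased.

\emph{Choice of a curve.} Choose definable $v(T),w(T)$ with $\varpi\sup_\mu|\Phi_M|\ge g(T)/2$. Along this curve put $\Psi_j(T,\mu)=\varpi\Phi_{M+j}/\rho(T)$ for $j=0,1,2$, and
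\[
F_T(\si)=\si^{M+1}e^{-\si}\frac{\varpi K_{w(T)}(T\si,T\si v(T))}{\rho(T)}=c\int_\R e^{i\si\mu}\Psi_2(T,\mu)\,d\mu .
\]
By \eqref{laplace} and \eqref{dil} the $\Psi_j$ are bounded, and $\int|\Psi_1|\,d\mu\lesssim1$ by Lemma \ref{taub}. Also $\int_0^\infty\si^{-2}|F_T|\,d\si\gtrsim1$, and the tails of this integral are uniformly small by \eqref{dil}. Hence there are a compact interval $J\subset(0,\infty)$ and $c_0>0$ with $\|F_T\|_{L^2(J)}\ge c_0$.

\emph{Reduction to finitely many frequencies.} Fix a small $\ep>0$. The set $S_T=\{\mu:|\Psi_1|>\ep\}$ consists of boundedly many intervals of length $O(1/\ep)$. Piecewise monotonicity of the components of $\Psi_1$ gives
\[
\int_{\R\setminus S_T}|\Psi_2|\,d\mu\le C\ep,
\]
with $C$ independent of $\ep$ and $T$. For large $T$ the endpoints of the intervals are definable functions of $T$, so their differences have finite or infinite limits. Group together the intervals that stay at a bounded distance. We obtain definable functions $\mu_j(T)$, with $|\mu_j-\mu_k|\to\infty$ for $j\ne k$, such that the $j$th group is $\mu_j(T)+S_{j,T}$ with $S_{j,T}$ bounded uniformly in $T$.

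For each $\mu$, the bounded definable function $\mathbf 1_{S_{j,T}}(\mu)\Psi_2(T,\mu_j(T)+\mu)$ converges as $T\to\infty$. By dominated convergence there are smooth $g_j$ such that, uniformly in $\si$ and for large $T$,
\begin{equation}\label{profile}
F_T(\si)=\sum_je^{i\si\mu_j(T)}g_j(\si)+O(\ep).
\end{equation}
The terms are asymptotically orthogonal in $L^2(J)$. So $\sum_j\|g_j\|_{L^2(J)}^2\ge c_0^2/2$ if $\ep$ is small.

\emph{Passage to a fixed time.} Take $T=t/\si$ in \eqref{profile}. The kernel is then evaluated at time $t$ for every $\si$. Hence
\[
\frac{Ch(t)}{\rho(t)}+C\ep\ge Q(t)^{1/2},\qquad Q(t)=\Big\|\sum_je^{i\si\mu_j(t/\si)}g_j(\si)\Big\|^2_{L^2(J)}.
\]
Consider a cross term in $Q$, and put $y=\mu_j-\mu_k$. Its phase $\si y(t/\si)$ has $\si$-derivative $y(T)-Ty'(T)$, evaluated at $T=t/\si$. This function is definable, so it is eventually monotone. If it is unbounded, the cross term tends to zero by van der Corput's lemma.

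Otherwise it has a finite limit $c'$. Integrating $(y/T)'=-(c'+o(1))T^{-2}$ gives $y=cT+c'+o(1)$, and $c\ne0$ because $|y|\to\infty$. The cross term is then a constant multiple of $e^{ict}$, up to $o(1)$.

It follows that the mean of $Q$ over $[t,t+H]$ is at least $c_0^2/4$, if first $H$ and then $t$ are large. With $\ep$ small in terms of $c_0$, this gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{amp}]
Take $N=\vt=0$. The operators $\chi_\theta(D)$ and $\chi_\la(D)$ are uniformly bounded on $L^\infty$, and the cut-offs can be made equal to $1$ on any ball. So $h\asymp\N$. If $\N$ does not decay faster than every power, Proposition \ref{exact} applies with large $\delta$ and $M$.
\end{proof}

\subsection{The full propagator: Theorem \ref{main}, Part I and $p=1$}

Now let $a$ and $b$ be the identity, and put
\[
h_\la(t)=\sup_{x,\theta}|\theta|^{-\vt}|K_{(\la,\theta)}(t,x)| .
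\]
By \eqref{poly}, $h_\la(t)\lesssim(\la(1+t))^C$. The function $\chi_\theta$ is the product of itself and $\chi(\cdot/2)\circ\theta^{-1}$, and both factors have inverse Fourier transforms of $L^p$ norm $C|\theta|^{1/q}$. This and a Littlewood--Paley decomposition of $\jp\xi^{\pm N}$ give, for $N>0$,
\begin{gather}
h_\la(t)\lesssim\|U(t)\chi_\la(D)\|_{L^p\to L^q}\lesssim\la^N\N_{p,N}(t),\label{knapp}\\
\N_{p,N}(t)\lesssim\sum_{j\ge1}2^{-jN}\|U(t)\chi_{2^j}(D)\|_{L^p\to L^q}.\label{LP}
\end{gather}

\begin{lem}\label{lower}
For large $\la$ and $t\ge2$ we have $h_\la(t)\gtrsim t^{\nu-1-n(1-\vt)/\gamma}\ge t^{-n}$.
\end{lem}

\begin{proof}
Let $\gamma=\gamma(\xi^0,\ell)$, with corresponding roots $\tau_1,\dots,\tau_\nu$. By the Hermite--Genocchi formula,
\[
E(t,\xi):=\frac1{2\pi i}\oint\frac{e^{itz}\,dz}{\prod_{k\le\nu}(z-\tau_k(\xi))}=(it)^{\nu-1}\int_\Delta e^{it\sum s_k\tau_k(\xi)}\,ds,
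\]
where $\Delta$ is the simplex $\{s_k\ge0,\ \sum s_k=1\}$. The denominator is analytic in $\xi$ near $\xi^0$, and $L(D_t,\xi)E=0$. So near $\xi^0$ the function $E$ is the first component of $e^{itA}f$ for some $f\in C_0^\infty$.

Let $\theta(\xi)=\xi^0+\ep t^{-1/\gamma}\xi$ with $\ep$ small. Then $t|\tau_k-\ell|\le1$ on the support of $\chi_\theta$, for $k\le\nu$. Hence
\[
t^{\nu-1}|\theta|\lesssim\Big|\int e^{-it\ell}E\chi_\theta\,d\xi\Big|\lesssim\|\widehat f\|_{L^1}|\theta|^\vt h_\la(t).\qedhere
\]
\end{proof}

For all large $N$, Proposition \ref{exact} now applies with $M=n+1$ and $\delta=n+\frac12$. In this case
\[
h=\sup_\la\la^{-N}h_\la,\qquad g=\sup_\la\la^{-N}\RR_{p,\la}.
\]
By Lemma \ref{lower} the exponent $\kappa$ never exceeds $n$, so some $b_j$ in Lemma \ref{powerlog} vanishes. Therefore $\rho$ is one function $\rho_p$ for all $N\ge N_1$, say, and $\kappa_p=\min_{b_j=0}(a_j+c_j\vt)$. In particular, for $t\ge2$ and $\si>0$,
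\begin{equation}\label{hl}
\RR_{p,\la}(t)\lesssim\la^{N_1}\rho_p(t),\qquad h_\la(t\si)\lesssim\la^{N_1}\big(\si^{-\max(\kappa_p,0)}+\si^C\big)\rho_p(t).
\end{equation}

Take $N=N_1+1$. By \eqref{hl}, the values $\la>\la_0$ contribute only $O(\rho_p/\la_0)$ to $h$. Also $h_{\la'}\lesssim h_\la$ if $2\la'\le\la$. So for every large $\la$,
\begin{equation}\label{bounded}
\rho_p(t)\lesssim\sup_{t\le t'\le t+H}h_\la(t')\lesssim\RR_{p,\la}(t),
\end{equation}
where the last step is Lemma \ref{taub} with $\si=t'/t$. Thus $\RR_{p,\la}\asymp\rho_p$.

By \eqref{poly} there is $N_2$ such that $U(s)\jp D^{-N_2}$ has an integrable kernel, locally uniformly in $s\ge0$. Proposition \ref{exact} at the order $N+N_2$, estimate \eqref{knapp} and the semigroup property give
\[
\rho_p(t)\lesssim\sup_{t\le t'\le t+H}\N_{p,N+N_2}(t')\lesssim\N_{p,N}(t).
\]
This proves Part I.

If $p=1$, choosing $\chi_\theta=1$ on the support of $\chi_\la$ shows that $\|U(t)\chi_\la(D)\|_{L^1\to L^\infty}\lesssim h_\la(t)$. Then \eqref{LP} and \eqref{hl} give $\N_{1,N}\lesssim\rho_1$ for $N>N_1$.

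\subsection{Explicit rates: Theorem \ref{explicit}}

The first two inequalities in \eqref{twosided} follow from Lemma \ref{lower}, \eqref{hl} and Part I. By the Riesz--Thorin theorem it suffices to prove the last one for $p=2$ and $p=1$.

The continuous semialgebraic function $\sum_{j\le\nu}|\partial_\tau^jL|$ has no real zeros. By the {\L}ojasiewicz inequality it is at least $c\jp{(\tau,\xi)}^{-C}$. The proof of Lemma \ref{taub}, without the integration in $\xi$, and \eqref{Llow} give
\[
|e^{itA(\xi)}|\lesssim t^{-1}\sup_{\tau\in\R}|(\tau-i/t-A(\xi))^{-1}|\lesssim t^{\nu-1}\jp\xi^C\qquad(t\ge1).
\]
Here we used that the resolvent is bounded for $|\tau|\ge|A(\xi)|+1$. This settles $p=2$, and also $p=1$ if $\gamma=\infty$.

If $p=1$ and $\gamma<\infty$, then $h_\la(t)\lesssim\|U(t)\chi_\la(D)\|_{L^1\to L^\infty}$. By Lemma \ref{taub} with $M=1$ and Proposition \ref{resolv}, this is $O(t^{\nu-1-1/\gamma})$. By \eqref{bounded} the same bound holds for $\rho_1$, and hence for $\N_{1,N}$.

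Theorem \ref{explicit} is proved. It contains the cases $p=2$ and $n=1$ of Theorem \ref{main}.

\subsection{Simple real roots: Theorem \ref{volume}}

A simple root is smooth, and by \eqref{stable} its gradient is real wherever the root is real. So $\gamma\ge2$, and $\kappa_p\le n(1-\vt)/2$ by \eqref{twosided}. This is less than $1$ if $n\le2$ and $p>1$.

The function
\[
-\Im\tr\big(i+t(A-\ell)\big)^{-1}=\sum_k\frac{1+t\Im\tau_k}{|i+t(\tau_k-\ell)|^2}
\]
is positive, and is at least $1/4$ where $\min_k|\tau_k-\ell|\le1/t$. By \eqref{laplace} with $M=1$, \eqref{hl} and $\kappa_p<1$,
\[
V_\la(t)\lesssim\int_0^\infty e^{-\si}h_\la(t\si)\,d\si\lesssim\rho_p(t).
\]

Conversely, let $|\xi|\le\la$ and $\Im z<0$. Since $\nu=1$, at most one root lies within a fixed small distance of $z$. So $|(z-A)^{-1}|\lesssim1/\min_k|z-\tau_k|$, and
\[
\rho_p(t)\lesssim\RR_{p,\la/2}(t)\lesssim\sum_{j\ge0}2^{-j(n+1)}V_\la(2^{-j}t).
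\]
The function $V_\la$ is bounded and non-increasing, and $V_\la(2^{-j}t)\lesssim2^j\rho_p(t)$. The terms with $j>j_0$ can therefore be absorbed on the left. This leaves $\rho_p(t)\lesssim V_\la(2^{-j_0}t)$, which completes the proof.

\section{Estimates in two space dimensions}\label{s:two}

It remains to prove the last row of the table in Theorem \ref{main}. Let $n=2$ and $0<\vt<1$. We write $\xi=(s,\eta)$, and $(x,y)$ for the dual variables. A multiplier $E$ is determined by its \emph{mixed symbol}
\[
F(s,y)=\int e^{iy\eta}E(s,\eta)\,d\eta .
\]
Let $\|F\|_*$ be the $L^p-L^q$ norm of $E(D)$. By the Riesz--Thorin theorem,
\begin{equation}\label{RT}
\|F\|_*\lesssim\Big(\sup_{x,y}\Big|\int e^{ixs}F\,ds\Big|\Big)^{1-\vt}\Big(\sup_{s,\eta}\Big|\int e^{-iy\eta}F\,dy\Big|\Big)^\vt .
\end{equation}

\subsection{A single oscillating term}

By a \emph{bilinear} function we mean $\beta(s,y)=c_0+c_1s+c_2y+c_3sy$ with real coefficients.

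\begin{lem}\label{rect}
Let $R\ge2$, and let $X\subset[-R,R]^2$ and $\Psi:X\to\R$ vary in a definable family. Call a rectangle $I\times J\subset X$ flat if $|\Psi-\beta|\le1/4$ on it for some bilinear $\beta$. Let $\Gamma$ be the supremum of $|I|^{1-\vt}|J|^\vt$ over flat rectangles, or $0$ if there are none. Then for every $j$, uniformly in the family,
\[
\|\mathbf 1_Xe^{i\Psi}\|_*\le C_j\big(\Gamma(\log R)^4+R^{-j}\big).
\]
\end{lem}

\begin{proof}
After removing a null set, $X$ is open and $\Psi\in C^2(X)$. Divide $X$ according to the dyadic sizes of
\[
r_1=\min(R,|\Psi_{ss}|^{-1/2}),\qquad r_2=\min(R,|\Psi_{yy}|^{-1/2}).
\]
Up to a null set, each part is a union of boundedly many open cells
\[
\{s_0<s<s_1,\ f_-(s)<y<f_+(s)\}
\]
with $f_+$ monotone. Let $\delta_1$ and $\delta_2$ be the horizontal and vertical distances from a point to the complement of its cell. Divide each cell according to their dyadic sizes. In all four divisions, put the values below $R^{-C}$ into one class. We obtain $O((\log R)^4)$ pieces, all from one definable family.

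A horizontal line meets a piece in boundedly many intervals, of total length $O(\delta_1)$. By van der Corput's lemma, the first supremum in \eqref{RT} is $O(\min(r_1,\delta_1))$ for this piece. In the same way the second is $O(\min(r_2,\delta_2))$. If $C$ is large, the pieces for which one of the four sizes is in the lowest class contribute $O(R^{-j})$ in total.

Take a point $(s,y)$ in any other piece. The segment $(s-\delta_1,s+\delta_1)\times\{y\}$ lies in the cell, and on one half of it $f_+\ge f_+(s)\ge y+\delta_2$. So the cell contains an open rectangle with sides $\delta_1$ and $\delta_2$. Inside it choose $I\times J$ with $|I|=c\min(r_1,\delta_1)$ and $|J|=c\min(r_2,\delta_2)$. Bilinear interpolation of $\Psi$ at the corners has error at most
\[
|I|^2\sup|\Psi_{ss}|+|J|^2\sup|\Psi_{yy}|\le1/4
\]
if $c$ is small. The rectangle is therefore flat, and by \eqref{RT} the piece contributes $O(\Gamma)$.
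\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}

Fix $t\ge2$ and $\la>1$, and put $W=\la^{N_1}\rho_p(t)\gtrsim t^{-2}$. Let $F$ be the mixed symbol of $E(t,\xi)=e^{itA(\xi)}\chi_\la(\xi)$. In view of \eqref{LP}, it is enough to prove
\begin{equation}\label{goal}
\|F\|_*\lesssim W\big(\log(t\la)\big)^5 .
\end{equation}

\paragraph{Division into level sets.} For $\Im\mu<1$ put
\begin{align*}
\Phi(\mu,s,y)&=\int\big(i-\mu+y\eta+tA(s,\eta)\big)^{-4}\chi_\la\,d\eta\\
&=c_4\int_0^\infty\si^3e^{-\si-i\si\mu}\int e^{i\si y\eta}E(\si t,s,\eta)\,d\eta\,d\si .
\end{align*}
This is holomorphic in $\mu$ and definable in all variables, including $t$ and $\la$. As in Lemma \ref{taub}, $F=c\int_\R e^{i\mu}\partial_\mu\Phi\,d\mu$.

By \eqref{poly}, $|F|\lesssim(t\la)^C\jp y^{-2}$, and $F=0$ for $|s|>2\la$. Let $R$ be a large fixed power of $t\la$. Then $|\Phi|\le R$ for real $\mu$, and the part of $F$ outside $[-R,R]^2$ contributes $O(t^{-2})$ to $\|F\|_*$.

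For each real component $\varphi$ of $\Phi$, the substitution $B=\varphi(\mu,s,y)$ gives
\[
\int_\R e^{i\mu}\varphi_\mu\,d\mu=\int_{-R}^R\ \sum_{\mu:\ \varphi=B,\ \varphi_\mu\ne0}\operatorname{sgn}(\varphi_\mu)\,e^{i\mu}\,dB .
\]
The sum has boundedly many terms. List the solutions with each sign of $\varphi_\mu$ in increasing order. On $[-R,R]^2$ the sum then consists of terms $\pm\mathbf 1_Xe^{i\Psi}$ from a definable family, and
\[
|\Phi(\Psi(s,y),s,y)|\ge|B|\quad\text{on }X.
\]
The values $|B|\le R^{-3}$ contribute $O(R^{-2})$ by \eqref{RT}. So \eqref{goal} follows from Lemma \ref{rect} and integration in $B$, once we show that every flat rectangle satisfies
\begin{equation}\label{test}
|B|\lesssim W':=W|I|^{\vt-1}|J|^{-\vt}.
\end{equation}

\paragraph{Testing on rectangles.} For a Schwartz function $\psi$ on $\R^2$ and any $z\in\R^2$,
\begin{equation}\label{bump}
\Big|\int e^{iz\cdot\xi}E(t',\xi)\,\psi(\theta^{-1}\xi)\,d\xi\Big|\le C_\psi|\theta|^\vt h_\la(t').
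\end{equation}
To see this, cut $\psi$ into pieces supported in unit balls. Multiply each piece by a translate of $\chi$ equal to $1$ on its support, and write the piece as a Fourier integral.

Let $\beta$ be the bilinear function of the flat rectangle, and let $\zeta\in\mathbb C$ with $|\zeta|\le1/2$. Put $\Phi_\zeta(s,y)=\Phi(\beta(s,y)+\zeta,s,y)$. Let $\phi_{I'}$ and $\phi_{J'}$ be a fixed non-negative smooth bump, rescaled to intervals $I'$ and $J'$. In $\iint\Phi_\zeta\,\phi_{I'}(s)\phi_{J'}(y)\,ds\,dy$, integrate first in $y$. For each $\si$, this pairs $E(\si t,\cdot)$ with
\[
e^{-i\si c_1s}\,\phi_{I'}(s)\,\widehat{\phi_{J'}}\big(\si(c_2+c_3s-\eta)\big).
\]
This is $|J'|$ times a test function as in \eqref{bump}, with $|\theta|=|I'|/(\si|J'|)$. By \eqref{hl} and $\kappa_p\le2$, the integral in $\si$ converges and
\[
\Big|\iint\Phi_\zeta\,\phi_{I'}\phi_{J'}\,ds\,dy\Big|\lesssim W|I'|^\vt|J'|^{1-\vt}.
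\]
Hence, if a real component of $\pm\Phi_\zeta$ exceeds $\alpha>0$ throughout $I'\times J'$, then
\begin{equation}\label{onrect}
\alpha|I'|^{1-\vt}|J'|^\vt\lesssim W .
\end{equation}

\paragraph{Proof of \eqref{test}.} Suppose that such a component exceeds $\alpha$ on a subset of $I\times J$ of relative measure $\delta>0$. This subset belongs to a definable family, so its boundary consists of boundedly many monotone arcs. These meet $O(k)$ cells of a $k\times k$ grid. Taking $k\asymp1/\delta$, we see that the subset contains a rectangle with sides $c\delta|I|$ and $c\delta|J|$. By \eqref{onrect}, $\alpha\delta\lesssim W'$.

This weak-type bound shows that the mean of $|\Phi_\zeta|^{1/2}$ over $I\times J$ is $O(W'^{1/2})$, uniformly in $\zeta$. Now $|\Phi|^{1/2}$ is subharmonic in $\mu$, and $|\Psi-\beta|\le1/4$. So at each point of $I\times J$,
\[
|B|^{1/2}\le|\Phi(\Psi(s,y),s,y)|^{1/2}\lesssim\int_{|\zeta|\le1/2}|\Phi_\zeta(s,y)|^{1/2}\,d\Re\zeta\,d\Im\zeta .
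\]
Averaging over $I\times J$ gives \eqref{test}. The proof of Theorem \ref{main} is complete.

\section{Examples and extensions}\label{s:ex}

In the examples $m=2k+1\ge3$ and $\ep>0$ is small. All the operators are strictly hyperbolic.

\subsection{Sharpness of the explicit bounds}

The Klein--Gordon equation has $\nu=1$ and $\gamma=2$, and attains the lower bound in \eqref{twosided}. For the upper bound take
\[
L=\tau\prod_{j=1}^k(\tau^2-j^2\jp\xi^2)-\ep\xi_1^m .
\]
Dividing by $\jp\xi^m$ shows that the roots are real and simple, and that none is affine. One root is $O(|\xi_1|^m)$, so $\gamma=m$. The proof of Lemma \ref{lower} works with the box $|\xi_1|\lesssim t^{-1/m}$, $|\xi|\lesssim1$. Thus $\N_{p,N}(t)\asymp t^{-\frac1m(\frac1p-\frac1q)}$ for all $n$ and $p$.

\subsection{Equations with prescribed dissipation}

Let $P\ge0$ be a polynomial of degree at most $2k$, and let
\begin{equation}\label{exP}
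L=\tau\prod_{j=1}^k(\tau^2-i\tau-j^2\jp\xi^2)-(-1)^ki\ep P(\xi).
\end{equation}
By Rouch\'e's theorem, $2k$ roots have imaginary part at least $1/4$. The remaining root is $i\si(\xi)$, where $0\le\si<1/4$ solves
\[
\si\prod_{j=1}^k(j^2\jp\xi^2-\si+\si^2)=\ep P .
\]
Hence $\si\asymp P\jp\xi^{-2k}$.

For $P=1$ this root tends to the real axis at infinity, which is the case omitted in \cite{RS}. Other such examples appear in \cite{DA}.

For $n=2$, $p=1$ and $P=\xi_1^2\xi_2^2$ we have $h_\la(t)\asymp\int e^{-t\si}\chi_\la\,d\xi$ for large $t$. The lower bound comes from the trace of the kernel at $x=0$. Therefore $\rho_1(t)=t^{-1/2}\log t$, so pure powers cannot describe the optimal rates.

\subsection{The remaining range}

In \eqref{exP}, let $\Sigma=\{P=0\}$ be a compact manifold of codimension $r$, with $P\asymp\dist(\cdot,\Sigma)^2$ near $\Sigma$. For large $N$, the frequencies away from $\Sigma$ contribute $O(t^{-n})$ to $\N_{p,N}$. Up to this error, $\N_{p,N}(t)$ is comparable to
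\[
\sup_{\|f\|_{L^p}=1}\int e^{-t\si}\psi\,|\widehat f|^2\,d\xi ,
\]
where $\psi\ge0$ is a cut-off near $\Sigma$. The function $t^{r/2}e^{-t\si}\psi$ is bounded by a constant times an average of translates of the surface measure of $\Sigma$. It also converges weakly to a measure comparable to the surface measure. Hence $\N_{p,N}(t)=O(t^{-r/2})$ if and only if
\[
\|\widehat f\|_{L^2(\Sigma)}\lesssim\|f\|_{L^p}.
\]

For the unit circle, the Stein--Tomas theorem \cite{St}, interpolation and Knapp's example give
\[
\kappa_p=\min\Big(\frac12,\ \frac34\Big(\frac1p-\frac1q\Big)\Big),
\]
whereas the table of \cite{RS} gives $\frac12(\frac1p-\frac1q)$.

In general, finding the optimal rate for all $n$ and $p$ includes the $L^2$ restriction problem for every compact non-singular real algebraic set. We do not know whether $\N_{p,N}(t)=t^{-\kappa_p+o(1)}$ always holds when $n\ge3$ and $1<p<2$.

\subsection{Systems}

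The proof of Theorem \ref{amp} uses only that $A(\xi)$ is a polynomial matrix with spectrum in the closed upper half-plane. The theorem therefore holds for every system $D_tu=A(D)u$ with this property, whether or not $A(\xi)$ is diagonalisable.

\end{document}
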